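\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\pf}{\noindent{\bf Proof.}\enskip}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator*{\Res}{Res}
\begin{document}

\title{Grassmannian Lie algebraic structures\\ of extended Sutherland models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended $BC_N$ and $A_N$ Sutherland Hamiltonians are known to be quadratic in the generators of $gl(N+1)$. We show that this is the case $a=1$ of a structure which exists for every factorization $N=ab$. Outside an explicit exceptional set of couplings, the same Hamiltonians, after a gauge rotation, are conjugate to explicit quadratic forms in the generators of $gl(a+b)$ acting on the big cell of a Grassmannian. The result covers the whole Inozemtsev family, including the elliptic model. We also prove a triality: models with $ab$, $bc$ and $ca$ particles have the same algebraic spectrum up to scale.
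\end{abstract}

\section{Introduction}

An operator is quasi-exactly solvable if it preserves a known finite-dimensional space of polynomials. The usual reason is a hidden Lie algebra: the operator is a polynomial in first order generators which preserve that space \cite{Tur}. Such forms were found for the Calogero and Sutherland models \cite{BTW} and for their sextic and elliptic extensions \cite{HS,GGR}. Oshima \cite{Osh} wrote two extended Sutherland Hamiltonians, of types $BC_N$ and $A_N$, as quadratic forms in the generators of $gl(N+1)$. Tanaka \cite{Tan} classified the models given by his $sl(N+1)$ construction and obtained the rational, trigonometric and elliptic Inozemtsev models. Takemura \cite{Tak} showed that the higher integrals of the $BC_N$ model preserve the same spaces. Later Sokolov and Turbiner \cite{ST} found an $sl(3)$ form of the $A_2$ elliptic model. All these forms use the differential operators of a projective space.

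Here we replace the projective space by any Grassmannian of the same dimension. The Inozemtsev models depend on the pair coupling $g=\nu(\nu-1)$ and on a parameter $m$ of the external field. The condition imposed in \cite{Osh,Tan} is $m=n+\nu(N-1)$, where $n$ is the degree of the polynomials. We choose any factorization $N=ab$ and define $c$ by
\begin{equation}\label{m}
 m+1=a(1-\nu)+b\nu+c .
\end{equation}
Theorem \ref{main} shows that, outside an explicit exceptional set of $(\nu,c)$, the gauge rotated Hamiltonian is conjugate to a scalar differential operator in $N$ variables which is quadratic in the generators of $gl(a+b)$. If $c$ is a non-negative integer, this quadratic form yields, for every $\nu$,
\begin{equation}\label{mac}
 \prod_{i=1}^a\prod_{j=1}^b\frac{c+i+j-1}{i+j-1}
\end{equation}
algebraic levels, counted with algebraic multiplicity. The known $gl(N+1)$ structure is the case $a=1$. The proof rests on a symmetry between $a$, $b$ and $c$ (Proposition \ref{tri}). As in \cite{Osh}, solvability is meant algebraically. The eigenfunctions are in general multivalued, and we impose no boundary conditions.

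Several ingredients are known. The matrix gauge factor is the one Dunkl \cite{Dun} used for the Sutherland model without external field, and our basis consists of symmetric vector-valued Jack polynomials \cite{DG,Dun}. Etingof and Montarani \cite{EM} showed that rectangular diagrams give finite-dimensional representations of symplectic reflection algebras on hyperplanes such as (\ref{m}). Residue formulas on plane partitions, with their threefold symmetry, come from the quantum toroidal algebra and the affine Yangian of $gl(1)$ \cite{FJMM,Pro,GLY}; for the link with Cherednik algebras of varying rank see \cite{KN,EKR}. The $sl(2)$ part of our triality is the generalized Hermite reciprocity of \cite{Man}. For $a=1$ the exchange of $b$ and $c$ corresponds to the kernel functions of Langmann and Takemura \cite{LT}. To our knowledge, the $gl(a+b)$ form of the Hamiltonians and their triality for general $a,b,c$ are new.

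Section 2 treats the whole family and contains the main proofs. Sections 3 and 4 specialize the result to the two models of \cite{Osh}.

\section{The Inozemtsev family}

\subsection{{\it Hamiltonian}}

Write $z_{ij}=z_i-z_j$ and $\partial_i=\partial/\partial z_i$. For a polynomial $Q(z)$ of degree at most four, let $Q(z,w)$ be its polarization. It is obtained by replacing $1,z,z^2,z^3,z^4$ with
\[
 1,\quad \tfrac12(z+w),\quad \tfrac16(z^2+4zw+w^2),\quad \tfrac12zw(z+w),\quad z^2w^2 .
\]
We consider linear combinations of the operators
\begin{gather*}
 \cL_-=\sum_i\partial_i,\qquad \cL_0=\sum_i\Big(z_i\partial_i-\frac m2\Big),\qquad
 \cL_+=\sum_i(z_i^2\partial_i-mz_i),\\
 \cL_Q=\sum_i\Big\{Q(z_i)\partial_i^2-\frac{m-1}2Q'(z_i)\partial_i+\frac{m(m-1)}{12}Q''(z_i)\Big\}
 -g\sum_{i\ne j}\frac{Q(z_i,z_j)}{z_{ij}^2}.
\end{gather*}
These are the Inozemtsev Hamiltonians in algebraic coordinates, with a one-body gauge factor removed. For example, if $z=\wp(x)$ and $Q(z)=\wp'(x)^2$, the one-body part is a Heun operator and
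$Q(z_i,z_j)/z_{ij}^2=\wp(x_i-x_j)+\wp(x_i+x_j)$.

Direct differentiation gives
\begin{equation}\label{cov}
 [\cL_-,\cL_+]=2\cL_0,\qquad [\cL_-,\cL_Q]=\cL_{Q'},\qquad [\cL_+,\cL_Q]=\cL_{z^2Q'-4zQ}.
\end{equation}
Hence all these operators are obtained by commutators from $\cL_\pm$ and
\begin{equation}\label{Lz2}
 \cL_{z^2}=\sum_i\Big(z_i\partial_i-\frac m2\Big)^2-g\sum_{i\ne j}\frac{z_iz_j}{z_{ij}^2}
 -\frac{Nm(m+2)}{12}-\frac{gN(N-1)}6 .
\end{equation}

\subsection{{\it Gauge rotation}}

Fix $N=ab$, define $c$ by (\ref{m}), and put $n=a+c-1$. Thus $m=n+\nu(b-a)$. Let $S$ be the irreducible $S_N$-module whose diagram has $a$ rows of length $b$. Let $P_{ij}$ be the transposition acting on $S$, let $K_{ij}$ exchange $z_i$ and $z_j$, and put $s_{ij}=K_{ij}P_{ij}$.

As gauge factor we take a local invertible matrix solution of the Knizhnik--Zamolodchikov system
\[
 \partial_i\mu=\nu\,\mu\sum_{j\ne i}\frac{P_{ij}}{z_{ij}} .
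\]
For $a=1$ it is $\prod_{i<j}z_{ij}^\nu$. The rotated operators $L_*=\mu^{-1}\cL_*\mu$ arise by replacing $\partial_i$ with $\nabla_i=\partial_i+\nu\sum_{j\ne i}P_{ij}/z_{ij}$. We let them act on
\[
 W=\{f\in\C[z_1,\dots,z_N]\otimes S\mid s_{ij}f=f\ \text{ for all } i\ne j\}.
\]
If $f$ is an eigenvector of a combination of the $L_*$, then each non-zero component of $\mu f$ is an eigenfunction of the same combination of the scalar operators $\cL_*$.

\begin{lemma}\label{rot}
Put $D_i=z_i\partial_i-n/2$. On $W$ we have
\begin{gather*}
 L_-=\sum_i\partial_i,\qquad L_0=\sum_iD_i,\qquad L_+=\sum_i(z_i^2\partial_i-nz_i),\\
 L_{z^2}=\sum_iD_i^2+\nu\sum_{i<j}Y_{ij}+\frac{ab}{12}\big\{2\nu(a^2+ac-bc-1)-(a+c)^2+1\big\}.
\end{gather*}
Here $Y_{ij}$ commutes with $K_{ij}$ and, for $p\ge q$,
\begin{equation}\label{Y}
 Y_{ij}\,z_i^pz_j^q=(p-q)z_i^qz_j^p+2\sum_{q<r<p}(p-r)z_i^rz_j^{p+q-r}.
\end{equation}
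\end{lemma}

\pf
A rectangle has a single corner, of content $b-a$. The Jucys--Murphy element $\sum_{j\ne i}P_{ij}$ therefore equals $b-a$ on $S$. This gives the first line. With $C_{ij}=(z_i+z_j)/z_{ij}$ it also gives
\[
 z_i\nabla_i-\frac m2=D_i+\frac\nu2\sum_{j\ne i}C_{ij}P_{ij}.
\]
We insert this in (\ref{Lz2}) and use
\begin{equation}\label{C}
 z_i\partial_iC_{ij}=-\frac{2z_iz_j}{z_{ij}^2},\quad C_{ij}^2=1+\frac{4z_iz_j}{z_{ij}^2},\quad
 C_{ij}C_{ik}+C_{jk}C_{ji}+C_{ki}C_{kj}=1 .
\end{equation}
By the last identity the three-body terms reduce to $\nu^2/4$ times the sum of all 3-cycles. On $S$ this sum equals the sum of the squared contents minus $\binom N2$, namely
\[
 \zeta=N\Big\{\frac{a^2+b^2-2}{12}+\frac{(b-a)^2}4-\frac{N-1}2\Big\}.
\]
Since $P_{ij}f=K_{ij}f$ on $W$, the two-body terms give $\nu\sum_{i<j}Y_{ij}$ with
\[
 Y_{ij}=C_{ij}(D_i-D_j)K_{ij}+\frac{2z_iz_j}{z_{ij}^2}(1-K_{ij}).
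\]
The remaining constant is
$\frac{\nu^2}4\{N(N-1)+\zeta\}-\frac1{12}Nm(m+2)-\frac16gN(N-1)$, which simplifies to the stated one. Finally, with $x=z_i/z_j$ and $l=p-q$, formula (\ref{Y}) is the identity
\[
 -l\,\frac{x+1}{x-1}+\frac{2x(x^l-1)}{(x-1)^2}=l+2\sum_{0<s<l}(l-s)x^s .
\]
\epf

Thus all $L_*$ preserve $W$ and depend polynomially on $\nu$ and $c$. For $c\in\Z_{\ge0}$ they also preserve the finite-dimensional subspace $\cW_c$ of elements of degree at most $n$ in each variable.

\subsection{{\it Plane partitions}}

We call $\nu$ {\em admissible} if $k\nu\notin\Z$ for $1\le k<a+b$. Let $T$ run over the semistandard tableaux on the $a\times b$ rectangle with entries in $\Z_{\ge0}$, and let $|T|$ be the sum of the entries. For a cell $\square=(i,j)$, let $T\pm\square$ be obtained by changing its entry by $\pm1$. Put
\begin{gather*}
 \epsilon_\square=T(\square)+\nu(j-i),\qquad \varphi(u)=\frac{(u-\nu)(u-1+\nu)}{u(u-1)},\\
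 \Psi_T(u)=\frac{u(u-m-1)}{\nu(1-\nu)}\prod_\square\varphi(u-\epsilon_\square).
\end{gather*}

\begin{lemma}\label{basis}
For admissible $\nu$, the space $W$ has a basis $v_T$, independent of $c$ and homogeneous of degree $|T|$, with the following properties.
\begin{enumerate}
\item[(i)] $L_{z^2}$ is diagonal, with eigenvalue $\sum_\square\epsilon_\square^2$ plus an affine function of $|T|$. For $c\in\Z_{\ge0}$, the $v_T$ with entries at most $n$ span $\cW_c$.
\item[(ii)] With sums restricted to semistandard tableaux,
\[
 L_+v_T=\sum_\square A(T,\square)v_{T+\square},\qquad L_-v_T=\sum_\square B(T-\square,\square)v_{T-\square}.
\]
Here $A(T,\square)=(\epsilon_\square-m)p(T,\square)$, the numbers $p$ and $B$ are non-zero and independent of $c$, and
\[
 A(T,\square)B(T,\square)=\Res_{u=\epsilon_\square+1}\Psi_T(u).
\]
\item[(iii)] In each degree, the projections onto the $v_T$ are given by non-commutative polynomials in $L_\pm$ and $L_{z^2}$.
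\end{enumerate}
\end{lemma}

\pf
On $\C[z]\otimes S$ consider the commuting Dunkl operators $y_i=\nabla_i-\nu\sum_{j\ne i}z_{ij}^{-1}s_{ij}$. They satisfy $[y_i,z_j]=-\nu s_{ij}$ for $i\ne j$ and $[y_i,z_i]=1+\nu\sum_{j\ne i}s_{ij}$, and $\sum_iy_i=L_-$. Put
\[
 t_i=z_iy_i,\quad \bar t_i=y_iz_i,\quad \xi_i=t_i+\nu\sum_{j<i}s_{ij},\quad \chi(u)=\prod_i(u-\xi_i).
\]
We recall the standard consequences of these relations \cite{DG}. The $\xi_i$ commute. The transposition $s_i=s_{i,i+1}$ commutes with $\xi_j$ for $j\ne i,i+1$, and $\xi_{i+1}s_i=s_i\xi_i+\nu$. Hence $\chi(u)$ commutes with $S_N$. Also $\xi_1=t_1$ and $\xi_N=\bar t_N-1$. If $\sigma$ is the cycle $i\mapsto i+1$ and $\Omega=z_1\sigma$, then
\begin{equation}\label{Om}
 \xi_1\Omega=\Omega(\xi_N+1),\qquad \xi_{i+1}\Omega=\Omega\xi_i .
\end{equation}

{\it The basis.} Let $\lambda_1\ge\dots\ge\lambda_N\ge0$. Modulo monomials whose sorted exponent is lower than $\lambda$ in dominance order,
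\[
 \xi_i(z^\lambda\otimes v)\equiv z^\lambda\otimes\Big(\lambda_i+\nu\sum_{j\prec i}P_{ij}\Big)v ,
\]
where $\prec$ orders the indices lexicographically by $(\lambda_j,j)$. The sums are the Jucys--Murphy elements for this order, so they act on Young's basis by contents. The coefficient of $z^\lambda$ in an element of $W$ is an arbitrary vector fixed by the stabilizer of $\lambda$. By Young's rule, such vectors have a basis indexed by the semistandard $T$ with entries $\lambda_1,\dots,\lambda_N$. Thus $\chi(u)$ is triangular on $W$, with diagonal entries $\chi_T(u)=\prod_\square(u-\epsilon_\square)$.

For admissible $\nu$, the number $\epsilon_\square$ determines both the entry and the content of the cell. Entries increase strictly along diagonals. So $\chi_T$ has simple roots and determines $T$. We take for $v_T$ the eigenvectors of $\chi(u)$. The assertion on $\cW_c$ follows from triangularity.

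{\it Resolvents.} All resolvents below are series in $1/u$. With $R_i=(u-\xi_i)^{-1}$ we have $s_iR_i=R_{i+1}(s_i-\nu R_i)$ and $s_iR_{i+1}=R_i(s_i+\nu R_{i+1})$. For $f\in W$, induction from $i=1$ and from $i=N$ gives
\[
 (u-t_i)^{-1}f=R_i\prod_{j<i}(1-\nu R_j)f,\qquad (u+1-\bar t_i)^{-1}f=R_i\prod_{j>i}(1+\nu R_j)f .
\]
Hence $G=\sum_i(u-t_i)^{-1}$ and $\bar G=\sum_i(u-\bar t_i)^{-1}$ satisfy, on $W$,
\begin{equation}\label{G}
 1-\nu G=\frac{\chi(u-\nu)}{\chi(u)},\qquad 1+\nu\bar G=\frac{\chi(u-1+\nu)}{\chi(u-1)} .
\end{equation}
The coefficient of $u^{-3}$ gives $\sum t_i^2=\sum\xi_i^2-\nu(N-1)\sum\xi_i+\text{const}$. On the other hand, $s_{ij}t_if=t_jf$ and (\ref{C}) give
\[
 \sum_it_i^2=\sum_i(z_i\nabla_i)^2-g\sum_{i\ne j}\frac{z_iz_j}{z_{ij}^2}-\nu(N-1)\sum_iz_i\nabla_i+\text{const}.
\]
Comparison with (\ref{Lz2}) proves (i).

Next put $Z(u)=\sum_i(u-t_i)^{-1}z_i$. From $[L_-,z_i]=1$, $[L_-,t_i]=y_i$ and $t_iz_i=z_i\bar t_i$ we get
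\[
 [L_-,Z(u)]=uM,\qquad M=\sum_i(u-t_i)^{-1}(u-\bar t_i)^{-1}.
\]
The vectors $f_i=(u-\bar t_i)^{-1}f$ satisfy $s_{ij}f_i=f_j$, so $(\bar t_i-t_i)f_i=(1-\nu)f_i+\nu\bar Gf$. The resolvent identity now gives $\bar G-G=(1-\nu)M+\nu G\bar G$. Together with (\ref{G}), this yields
\begin{equation}\label{key}
 [L_-,Z(u)]v_T=\frac u{\nu(1-\nu)}\Big\{\prod_\square\varphi(u-\epsilon_\square)-1\Big\}v_T .
\end{equation}

{\it Matrix elements.} Since $\chi_T(\xi_N)v_T=0$, we can split $v_T=\sum_\square v^\square$ with $\xi_Nv^\square=\epsilon_\square v^\square$ and $\chi(u)v^\square=\chi_T(u)v^\square$. By (\ref{Om}), $t_1$ acts on $\Omega v^\square$ by $\epsilon_\square+1$, and $\chi(u)$ acts by $\chi_{T+\square}(u)$. The filling $T+\square$ increases weakly along diagonals, so $\chi_{T+\square}$ is not the polynomial of any other semistandard tableau. Now $Z(u)v_T$ is $N$ times the symmetrization of $(u-t_1)^{-1}\Omega v_T$. Therefore
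\[
 Z(u)v_T=\sum_\square\frac{p(T,\square)}{u-\epsilon_\square-1}\,v_{T+\square}
\]
for some numbers $p$. On $W$ we have $L_+=\sum_i(t_i-m-1)z_i$, which gives the formula for $L_+$. The same argument with $\Omega'=y_N\sigma^{-1}$ gives the formula for $L_-$, because $\xi_N\Omega'=\Omega'(\xi_1-1)$ and $\xi_i\Omega'=\Omega'\xi_{i+1}$.

Suppose that $T+\square$ is semistandard, and that $\square$ has entry $k$ and content $\delta$ in $T$. Then no cell of content $\delta$ or $\delta-1$ has entry $k+1$, and no cell of content $\delta+1$ has entry $k$. By admissibility, the right side of (\ref{key}) has a simple pole with non-zero residue at $u=\epsilon_\square+1$. In the diagonal matrix element of the left side only one term has this pole, and its residue is $p(T,\square)B(T,\square)$. This proves (ii).

By (i) and (ii), the coefficients of $(u-m-1)Z(u)-\sum_iz_i$ are linear combinations of the operators $(\mathrm{ad}\,L_{z^2})^kL_+$. By (\ref{key}), the algebra generated by $L_\pm$ and $L_{z^2}$ then contains the coefficients of the diagonal operator with eigenvalues $\Psi_T(u)$. These separate the tableaux. Indeed, if $\log(\chi_T/\chi_{T'})=Cu^{-k}+\cdots$ with $C\ne0$, then
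\[
 \log(\Psi_T/\Psi_{T'})=-\nu(1-\nu)k(k+1)Cu^{-k-2}+\cdots\ne0 .
\]
This proves (iii).
\epf

The symmetry between $a$, $b$ and $c$ appears after a change of labels. Write
\[
 T(i,j)=i-1+\pi(a+1-i,\,b+1-j).
\]
Then $\pi$ is a plane partition with base $a\times b$. We view it as the set of cubes $(r,s,k)$ with $1\le k\le\pi(r,s)$. The space $\cW_c$ corresponds to the $a\times b\times c$ box, so its dimension is MacMahon's number (\ref{mac}). Put
\[
 (h_1,h_2,h_3)=(1-\nu,\ \nu,\ -1),\qquad \theta_{(r,s,k)}=rh_1+sh_2+kh_3 .
\]
If raising $T(\square)$ adds the cube $\alpha$, then $\epsilon_\square+1=ah_1+bh_2-\theta_\alpha$. Hence
\begin{equation}\label{eig}
 h_3L_{z^2}v_\pi=\Big(2\sum_{\alpha\in\pi}\theta_\alpha+\text{an affine function of }|\pi|\Big)v_\pi .
\end{equation}
Substitute $u=ah_1+bh_2-v$ in $\Psi_T$. For $\pi=\emptyset$ the product telescopes to
\[
 \frac{(v-ah_1)(v-bh_2)(v-ch_3)}{h_1h_2\,v}.
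\]
Adding a cube $\beta$ multiplies it by $\varphi(\theta_\beta-v)/\varphi(\theta_\beta-v+1)$. The product $\omega=AB$ is therefore
\begin{equation}\label{om}
 \omega(\pi,\alpha)=\Res_{v=\theta_\alpha}\frac{(v-ah_1)(v-bh_2)(v-ch_3)}{h_1h_2h_3\,v}
 \prod_{\beta\in\pi}\prod_{l=1}^3\frac{v-\theta_\beta+h_l}{v-\theta_\beta-h_l}.
\end{equation}
These products determine the operators.

\begin{lemma}\label{rigid}
Let two spaces have bases $v_\pi$, $v'_\pi$ indexed by the plane partitions in a non-empty box, possibly of infinite height. On each, let $L_+$ add one cube and $L_-$ remove one, with coefficients $A,B$ and $A',B'$, and let $[L_-,L_+]=2|\pi|+\mathrm{const}$. Suppose that $AB=A'B'\ne0$ for every addable cube.
\begin{enumerate}
\item[(i)] The product $F_\pi$ of the ratios $A'/A$ along a chain from $\emptyset$ to $\pi$ is independent of the chain, and $v_\pi\mapsto F_\pi v'_\pi$ intertwines $L_\pm$.
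\item[(ii)] Let each space carry a diagonal operator $X$ with $[L_-,[L_+,X]]=-6X$. If their eigenvalues differ by an affine function of $|\pi|$, then they are equal.
\end{enumerate}
\end{lemma}

\pf
Let $\alpha\ne\beta$ be addable to $\pi$. Since $[L_-,L_+]$ is diagonal, $A(\pi+\alpha,\beta)B(\pi+\beta,\alpha)=B(\pi,\alpha)A(\pi,\beta)$. Thus
\[
 \frac{A(\pi,\alpha)A(\pi+\alpha,\beta)}{A(\pi,\beta)A(\pi+\beta,\alpha)}=\frac{\omega(\pi,\alpha)}{\omega(\pi+\beta,\alpha)},
\]
and the same holds for $A'$. Any two chains differ by exchanges of consecutive cubes, so $F_\pi$ is well defined, and (i) follows. For (ii), the difference $k_1|\pi|+k_0$ satisfies the same equation as $X$. This reads $k_1(2|\pi|+\mathrm{const})=6(k_1|\pi|+k_0)$, so $k_1=k_0=0$.
\epf

\begin{prop}[Triality]\label{tri}
Let $a,b,c$ be positive integers, and let $h_1,h_2,h_3$ be any non-zero numbers with sum zero. Take $N=ab$ and $\nu=-h_2/h_3$, and fix $Q$ and constants $r_\pm,r_0$. Then the characteristic polynomial of
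\[
 h_3L_Q+r_-L_-+r_0L_0+r_+L_+\quad\text{on }\cW_c
\]
is invariant under all permutations of the pairs $(a,h_1)$, $(b,h_2)$, $(c,h_3)$. For $\nu\notin\mathbb Q$ the operators are conjugate, by maps independent of $Q,r_\pm,r_0$.
\end{prop}

\pf
Let $\nu\notin\mathbb Q$. Formulas (\ref{eig}) and (\ref{om}) remain valid when the $h_l$ are rescaled, and they are symmetric in the three axes. By (\ref{cov}), $[L_-,[L_+,L_{z^2}]]=-6L_{z^2}$. So Lemma \ref{rigid} gives a map intertwining $L_\pm$ and $h_3L_{z^2}$, and hence their commutators. The statement on characteristic polynomials extends to rational $\nu$ by continuity.
\epf

\subsection{{\it Lie algebraic form}}

Put $d=a+b-1$. We use $N$ variables $e_{pr}$, where $a\le p\le d$ and $0\le r<a$. For $p,q\ge a$ and $r,s<a$, the generators of $gl(a+b)$ are
\begin{equation}\label{E}
\begin{aligned}
 E_{rq}&=\frac\partial{\partial e_{qr}}, & E_{pq}&=\sum_re_{pr}\frac\partial{\partial e_{qr}},\\
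 E_{rs}&=c\,\delta_{rs}-\sum_pe_{ps}\frac\partial{\partial e_{pr}},\qquad & E_{ps}&=\sum_re_{pr}E_{rs}.
\end{aligned}
\end{equation}
They come from the operators $E_{kl}=\sum_rX_{kr}\,\partial/\partial X_{lr}$ on functions of an $(a+b)\times a$ matrix $X$ with $f(Xh)=(\det h)^cf(X)$, by restriction to $X=\binom1e$. For $c\in\Z_{\ge0}$ they preserve the span $\cP_c$ of the products of at most $c$ minors of the matrix $e$. This is the irreducible module of highest weight $(c^a,0^b)$, and its dimension is (\ref{mac}).

Write $\no{E_{kl}E_{pq}}=E_{kl}E_{pq}-\delta_{lp}E_{kq}$. With all indices between $0$ and $d$, define
\begin{gather}
 J_-=\sum_{p<d}(d-p)E_{p,p+1},\quad J_0=\sum_p\Big(p-\frac d2\Big)E_{pp},\quad J_+=-\sum_{p<d}(p+1)E_{p+1,p},\label{J}\\
\begin{split}
 J_{z^2}={}&-\sum_{q<p}(p-q)\no{E_{pq}E_{qp}}-2\sum_{q<r<p}(p-r)\no{E_{pr}E_{q,p+q-r}}\\
 &-\nu\sum_p\Big(p-\frac d2\Big)^2E_{pp}+\frac{ac}{12}\big\{\nu d(d+2)-2(a^2+ab-bc-1)\big\}.
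\end{split}\label{J2}
\end{gather}
Extend this linearly in $Q$ by
\[
 J_z=\tfrac12[J_-,J_{z^2}],\quad J_1=[J_-,J_z],\quad J_{z^3}=-\tfrac12[J_+,J_{z^2}],\quad J_{z^4}=-[J_+,J_{z^3}].
\]
Since $J_\pm$ are linear in the generators, every $J_Q$ is at most quadratic.

\begin{thm}\label{main}
Let $N=ab$, and let $m$ and $c$ be related by (\ref{m}).
\begin{enumerate}
\item[(i)] Suppose that $k\nu\notin\Z$ for $1\le k<a+b$, and that $c+k\nu\notin\Z$ for $0<|k|<\max(a,b)$. (For $c\in\Z$ the second condition follows from the first.) Then there is a linear bijection $\Phi:W\to\C[e]$ with
\[
 \Phi L_\pm\Phi^{-1}=J_\pm,\qquad \Phi L_0\Phi^{-1}=J_0,\qquad \Phi L_Q\Phi^{-1}=J_Q\quad\text{for all }Q .
\]
If $c\in\Z_{\ge0}$, then $\Phi(\cW_c)=\cP_c$.
\item[(ii)] Let $c\in\Z_{\ge0}$ and let $\nu\in\C$ be arbitrary. Any linear combination of the $L_*$ on $\cW_c$ has the same characteristic polynomial as the corresponding combination of the $J_*$ on $\cP_c$.
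\end{enumerate}
\end{thm}

\pf
{\it Step 1: the finite sector.} Let $\nu\notin\mathbb Q$ and let $c$ be a positive integer. Exchanging $(b,h_2)$ with $(c,h_3)$ gives a model with $ac$ particles and coupling $1/\nu$, which we mark by primes. Its finite sector is
\[
 \big((\C^{d+1})^{\otimes ac}\otimes S'\big)^{S_{ac}},\qquad \C^{d+1}=\mathrm{span}(1,z,\dots,z^d),
\]
where $S'$ has $a$ rows of length $c$. By Schur--Weyl duality this is the $gl(a+b)$-module $\cP_c$. The generator $E_{pq}$ is the sum over particles of the substitution $z^q\mapsto z^p$, and $\no{E_{kl}E_{pq}}$ is the corresponding sum over ordered pairs of distinct particles. Let $\tau$ be the anti-automorphism $E_{pq}\mapsto E_{qp}$. Lemma \ref{rot} for the primed model says exactly that
\[
 J_\pm=-\tau(L'_\mp),\qquad J_0=\tau(L'_0),\qquad J_{z^2}=-\nu\,\tau(L'_{z^2}).
\]
On $\cP_c$, $\tau$ is transposition with respect to the non-degenerate contravariant form. In the basis dual to $v'_\pi$, the operator $J_+$ therefore adds a cube with coefficient $-B'$, and $J_-$ removes one with coefficient $-A'$. Their product is (\ref{om}). The operator $J_{z^2}$ is diagonal, has the eigenvalues of $L_{z^2}$ up to an affine function of $|\pi|$, and satisfies $[J_-,[J_+,J_{z^2}]]=-6J_{z^2}$. Lemma \ref{rigid} gives an isomorphism $\cW_c\to\cP_c$ which carries every $L_*$ to $J_*$.

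{\it Step 2: vacuum values.} Grade $W$ by $|\pi|$, and grade $\C[e]$ by $\deg e_{pr}=p-r$. The components of degree zero are spanned by $v_\emptyset$ and by $1$. Consider words in three letters of degrees $1,-1,0$. They act as $L_+,L_-,L_{z^2}$ on $W$ and as $J_+,J_-,J_{z^2}$ on $\C[e]$. A word $w$ of degree zero multiplies $v_\emptyset$ and $1$ by polynomials in $(\nu,c)$. By Step 1 these two polynomials coincide, and we denote them by $\langle w\rangle$. This gives (ii) for $c=0$. For $c\ge1$, (ii) follows from Step 1 and continuity in $\nu$.

{\it Step 3: the space $\C[e]$.} Under $GL(a)\times GL(b)$ we have the Cauchy decomposition $\C[e]=\bigoplus_\eta V_\eta$, over partitions $\eta$ with at most $\min(a,b)$ rows. In terms of Schur functions, the graded dimension of $V_\eta$ is
\[
 q^{|\eta|}s_\eta(1,q,\dots,q^{a-1})\,s_\eta(1,q,\dots,q^{b-1}).
\]
This is also the generating function of the plane partitions with $\pi(r,r)=\eta_r$, since their diagonal slices form two Gelfand--Tsetlin patterns with top row $\eta$. In particular $W$ and $\C[e]$ have the same graded dimension.

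The dual Cauchy identity and the hook-content formula \cite{Mac} give
\[
 \det(1+e^{\mathsf T}e')^c=\sum_\eta\frac{[c]_\eta}{H_\eta}\,s_\eta(e^{\mathsf T}e'),\qquad
 [c]_\eta=\prod_{(r,k)\in\eta}(c+r-k),
\]
where $H_\eta$ is the product of the hook lengths and $s_\eta(e^{\mathsf T}e')\in V_\eta\otimes V_\eta$. The left side is $\det(X^{\mathsf T}X')^c$, so $E_{kl}$ in the variables $e$ acts on it as $E_{lk}$ in the variables $e'$. Apply a word $w$ and set $e'=0$. It follows that the $V_\eta$-component of $w\cdot1$, as a polynomial in $c$, is divisible by $[c]_\eta$.

{\it Step 4: the full space.} Fix $\nu$ and $c_0$ satisfying the hypotheses of (i), and fix a degree $l$. By Lemma \ref{basis}(iii) and $B\ne0$, each non-zero vector of degree $l$ in $W$ is sent by some word to a non-zero multiple of $v_\emptyset$. So we can choose words $w_i$ of degree $-l$ which, at $c=c_0$, form a basis of the linear functionals on this component. Let $\Lambda(c)$ be their matrix in the basis $v_\pi$. Let $\Lambda'(c)$ be their matrix on the degree $l$ component of $\C[e]$, in a basis adapted to the $V_\eta$. Both are square and polynomial in $c$, and $\det\Lambda(c_0)\ne0$. We claim that $\det\Lambda'(c_0)\ne0$.

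Let $w^\dagger$ be the reversed word with $+$ and $-$ exchanged, and put $\Gamma_{ij}=\langle w_iw_j^\dagger\rangle$. For generic $c$, apply Lemma \ref{rigid}(i) to the transposed matrices and the original ones. It gives a diagonal matrix $F$ with $w^\dagger F=Fw^{\mathsf T}$ and
\[
 F_\pi=\prod\frac AB=C_\pi\prod_{(r,s,k)\in\pi}\big(c+r-k+(s-r)\nu\big),
\]
where $C_\pi\ne0$ is independent of $c$. Computing $\Gamma$ in $W$, and then in $\C[e]$ by Step 3, we find
\[
 \Gamma=\Lambda F\Lambda^{\mathsf T}=\Lambda'\,\mathrm{diag}([c]_\eta)\,\Lambda''
\]
with $\Lambda''$ polynomial in $c$. By hypothesis, only factors of $F_\pi$ with $r=s$ can vanish at $c_0$. Their product is $[c]_\eta$, where $\eta$ is the diagonal of $\pi$. By the count in Step 3, $\det F$ and $\det\mathrm{diag}([c]_\eta)$ vanish at $c_0$ to the same order. Hence $\det\Lambda'(c_0)\ne0$.

In degree $l$ define $\Phi=\Lambda'^{-1}\Lambda$. This map is regular and invertible near $c_0$. By Step 2, $\Phi(wv_\emptyset)=w\cdot1$ for every word $w$ of degree $l$. For $c\ne c_0$ near $c_0$ the vectors $wv_\emptyset$ span the component, because $\det\Gamma\ne0$. So $\Phi$ intertwines the three operators for such $c$. Each of these identities involves at most two degrees, and it holds at $c_0$ by continuity. The remaining operators are commutators of these three.

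Finally let $c\in\Z_{\ge0}$. All coefficients $A$ inside the box are non-zero, so by Lemma \ref{basis}(iii) the vector $v_\emptyset$ generates $\cW_c$. Thus $\Phi(\cW_c)\subset\cP_c$, and the dimensions agree.
\epf

For $a=1$ we have $c=n$, and (\ref{E}) is the realization of $gl(N+1)$ used in \cite{Osh}. In that case one can take for $\Phi$, for all $\nu$ and $c$, the passage to the elementary symmetric polynomials $e_{p0}=e_p(z)$. For general $a,b$ the map $\Phi$ is linear, and we do not claim that it is a change of variables.

\section{Extended $BC_N$-Sutherland model}

\subsection{{\it Hamiltonian}}

The first model of \cite{Osh} is
\begin{align*}
 H={}&-\sum_i\frac{\partial^2}{\partial x_i^2}+g\sum_{i\ne j}\Big\{\frac1{\sin^2(x_i-x_j)}+\frac1{\sin^2(x_i+x_j)}\Big\}+\sum_iV(x_i),\\
 V(x)={}&g_1\cos^22x+2g_2\cos2x+\frac{4g_3}{\sin^22x}+\frac{g_4}{\sin^2x}.
\end{align*}
We parametrize it by
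\[
 g_1=-\nu_1^2,\quad g_2=\nu_1(1+2m+\nu_3+\nu_4),\quad g_3=\nu_3(\nu_3-1),\quad g_3+g_4=\nu_4(\nu_4-1).
\]
(In \cite{Osh}, $g_3$ and $g_4$ are printed with the opposite signs.)

\subsection{{\it Gauge rotation}}

Put $z=\cos2x$ and $\rho(x)=\cos^{\nu_3}x\,\sin^{\nu_4}x\,\exp(-\frac12\nu_1\cos2x)$. Then $V=\rho''/\rho+4m\nu_1z+\mathrm{const}$. Up to a constant, $\rho^{-1}(-\partial_x^2+V)\rho$ therefore equals
\[
 4\big\{(z^2-1)\partial_z^2+(1+\nu_3+\nu_4)z\partial_z+(\nu_1-\nu_3+\nu_4)\partial_z-\nu_1(z^2\partial_z-mz)\big\}.
\]
The pair potential in braces in $H$ equals $4(1-z_iz_j)/z_{ij}^2$. So the rotation by $\mu\prod_i\rho(x_i)$ gives, up to a constant,
\[
 \widetilde H=4\big\{L_{z^2-1}+(m+\nu_3+\nu_4)L_0+(\nu_1-\nu_3+\nu_4)L_--\nu_1L_+\big\}.
\]

\subsection{{\it Lie algebraic form}}

Theorem \ref{main} now gives the following.

\begin{prop}
Let $N=ab$ and
\[
 g_2=\nu_1\{2(a+c)-1+2(b-a)\nu+\nu_3+\nu_4\}.
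\]
Under the hypotheses of Theorem \ref{main}(i), the extended $BC_N$-Sutherland Hamiltonian has the $gl(a+b)$ form
\[
 \Phi\widetilde H\Phi^{-1}=4\big\{J_{z^2}-J_1+(m+\nu_3+\nu_4)J_0+(\nu_1-\nu_3+\nu_4)J_--\nu_1J_+\big\}.
\]
For $c\in\Z_{\ge0}$ and every $\nu$, the eigenvalues of the right side on $\cP_c$ are levels of $H$, up to the omitted constant.
\end{prop}

\section{Extended $A_N$-Sutherland model}

\subsection{{\it Hamiltonian}}

Let $U(x)=\alpha x+\beta\sin2x-\gamma\cos2x$, and consider
\[
 H=-\sum_j\frac{\partial^2}{\partial x_j^2}+g\sum_{j\ne k}\frac1{\sin^2(x_j-x_k)}+\sum_j\big\{U'(x_j)^2+(m+1)U''(x_j)\big\}.
\]
Up to a constant, the external potential is
\begin{multline*}
 2(\beta^2-\gamma^2)\cos4x+4\beta\gamma\sin4x\\
 +4\{\alpha\beta+(m+1)\gamma\}\cos2x+4\{\alpha\gamma-(m+1)\beta\}\sin2x .
\end{multline*}
For $m=n+\nu(N-1)$ this is the second model of \cite{Osh}.

\subsection{{\it Gauge rotation}}

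Put $z=e^{2\mathrm ix}$, which is a M\"obius transform of the variable $\tan x$ used in \cite{Osh}, and put $\rho=z^{-m/2}e^U$. The one-body operator becomes
\[
 4\Big(z\partial_z-\frac m2\Big)^2-4\mathrm iU'\Big(z\partial_z-\frac m2\Big)+mU'',\qquad
 U'=\alpha+(\beta-\mathrm i\gamma)z+\frac{\beta+\mathrm i\gamma}z .
\]
By (\ref{Lz2}), the rotation by $\mu\prod_j\rho(x_j)$ gives
\[
 \widetilde H=4L_{z^2}-4\mathrm i\{\alpha L_0+(\beta-\mathrm i\gamma)L_++(\beta+\mathrm i\gamma)L_-\}+C_0,
\]
where $C_0=\frac N3\{m(m+2)+2g(N-1)\}$.

\subsection{{\it Lie algebraic form}}

Theorem \ref{main} and Proposition \ref{tri} give the following.

\begin{prop}
Let $N=ab$ and $m+1=a(1-\nu)+b\nu+c$. Under the hypotheses of Theorem \ref{main}(i), the extended $A_N$-Sutherland Hamiltonian has the $gl(a+b)$ form
\[
 \Phi\widetilde H\Phi^{-1}=4J_{z^2}-4\mathrm i\{\alpha J_0+(\beta-\mathrm i\gamma)J_++(\beta+\mathrm i\gamma)J_-\}+C_0 .
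\]
For $c\in\Z_{\ge0}$ and every $\nu$, the eigenvalues $\mathcal E$ of the right side on $\cP_c$ are levels of $H$. If $c\ge1$ and $\nu\ne0,1$, they satisfy $\mathcal E-C_0=-\nu(\mathcal E'-C_0')$. Here the primes refer to the model with $ac$ particles, box $a\times c\times b$, coupling $1/\nu$ and field parameters $-(\alpha,\beta,\gamma)/\nu$.
\end{prop}

The first new case is $N=4$ with $a=b=2$, where the hidden algebra is $gl(4)$ instead of $gl(5)$. Take $c=1$ and $\alpha=\gamma=0$. Then $m=2$, and the external potential $4\beta^2\cos^22x-12\beta\sin2x$ does not depend on $g$. The condition $m=n+3\nu$ of the $gl(5)$ form can hold only if $3\nu\in\Z$.

The space $\cP_1=\Lambda^2\C^4$ is spanned by the Pl\"ucker coordinates $p_{kl}$, $0\le k<l\le3$. Put $f_1=p_{01}-p_{23}$ and $f_2=p_{02}+p_{13}$. Formulas (\ref{J}) and (\ref{J2}) give
\[
 J_{z^2}f_1=-\tfrac23f_1,\quad J_{z^2}f_2=\tfrac13f_2,\quad (J_++J_-)f_1=-2f_2,\quad (J_++J_-)f_2=2f_1 .
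\]
Since $C_0=\frac{32}3+8g$, two of the six algebraic levels are, for every $g$,
\[
 \mathcal E=10+8g\pm2\sqrt{1+16\beta^2}.
\]

\begin{thebibliography}{99}
\bibitem{Tur} A. Turbiner, {\it Contemp. Math.} {\bf 160} 263--310 (1994).
\bibitem{BTW} L. Brink, A. Turbiner and N. Wyllard, {\it J. Math. Phys.} {\bf 39} 1285--1315 (1998).
\bibitem{HS} X. Hou and M. Shifman, {\it Int. J. Mod. Phys.} {\bf A14} 2993--3004 (1999).
\bibitem{GGR} D. G\'omez-Ullate, A. Gonz\'alez-L\'opez and M. A. Rodr\'{\i}guez, Exact solutions of an elliptic Calogero--Sutherland model, arXiv:hep-th/0006039.
\bibitem{Osh} K. Oshima, The Lie algebraic structure of extended Sutherland models, arXiv preprint (November 2004).
\bibitem{Tan} T. Tanaka, {\it Annals Phys.} {\bf 309} 239--280 (2004).
\bibitem{Tak} K. Takemura, Quasi-exact solvability of Inozemtsev models, arXiv:math/0205274.
\bibitem{ST} V. V. Sokolov and A. V. Turbiner, {\it J. Phys.} {\bf A48} 155201 (2015).
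\bibitem{Dun} C. F. Dunkl, Vector-valued Jack polynomials and wavefunctions on the torus, arXiv:1702.02109.
\bibitem{DG} C. Dunkl and S. Griffeth, {\it Selecta Math.} {\bf 16} 791--818 (2010).
\bibitem{EM} P. Etingof and S. Montarani, Finite dimensional representations of symplectic reflection algebras associated to wreath products, arXiv:math/0403250.
\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, {\it Kyoto J. Math.} {\bf 52} 621--659 (2012).
\bibitem{Pro} T. Proch\'azka, {\it JHEP} {\bf 10} 077 (2016).
\bibitem{GLY} D. Galakhov, W. Li and M. Yamazaki, Shifted quiver Yangians and representations from BPS crystals, arXiv:2106.01230.
\bibitem{KN} R. Kodera and H. Nakajima, {\it Proc. Sympos. Pure Math.} {\bf 98} 49--78 (2018).
\bibitem{EKR} P. Etingof, D. Kalinov and E. Rains, New realizations of deformed double current algebras and Deligne categories, arXiv:2005.13604.
\bibitem{Man} L. Manivel, {\it European J. Combin.} {\bf 28} 1839--1842 (2007).
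\bibitem{LT} E. Langmann and K. Takemura, {\it J. Math. Phys.} {\bf 53} 082105 (2012).
\bibitem{Mac} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press (1995), Chapter I, Sections 3 and 4.
\end{thebibliography}
\end{document}
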